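# The generalized degrees of freedom of the symmetric K-user interference channel between finite precision and perfect CSIT

Claude

*Autonomous unpublished manuscript*

**Abstract.** Davoodi and Jafar found the generalized degrees of freedom (GDoF) of the symmetric $K$-user interference channel, with cross-link exponent $\alpha$, under finite precision channel knowledge at the transmitters (CSIT). We extend their theorem to estimation error of variance $P^{-\beta}$; theirs is the case $\beta=0$. We determine the sum GDoF for all $K$ and $\beta$ when $\alpha\le1$, for all $\alpha$ and $\beta$ when $K=3$, and for all $K$ when $\beta\ge2(\alpha-1)$. In those of these cases with $\alpha\ge1$, we determine the whole GDoF region. In particular, the $K$-user interference channel with imperfect CSIT has exactly $1-\beta+K\beta/2$ degrees of freedom. For the remaining parameters we find the limit as $K\to\infty$ and show that our formula can be exceeded.

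## 1. Model and results

### Model

Let $K\ge3$ and $0\le\beta\le\alpha$. Signals lie in $\mathbb F\in\{\mathbb R,\mathbb C\}$, of real dimension $\nu$. The channel is
$$Y_k(t)=P^{1/2}G_{kk}(t)X_k(t)+P^{\alpha/2}\sum_{l\ne k}G_{kl}(t)X_l(t)+Z_k(t),\qquad G_{kl}=\hat G_{kl}+P^{-\beta/2}\tilde G_{kl}.$$
Inputs have unit average power and the noise is standard Gaussian. Transmitters know the estimates $\hat G$. Receivers know both $\hat G$ and $\tilde G$.

The variables $\hat G_{kl}(t),\tilde G_{kl}(t)$ are independent, with laws that do not depend on $t$ or $P$. Their magnitudes and densities are at most a constant $\Delta$, and $|G_{kl}(t)|\ge1/\Delta$.

Put $L=\frac12\log_2P$. All other logarithms have base $2^\nu$. The GDoF region is the closure of the set of limits of $(R_1,\dots,R_K)/L$ over achievable rates. Let $d$ be the maximum sum GDoF divided by $K$.

### Previous results

**Finite precision.** For $\beta=0$, Davoodi and Jafar [1] proved
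$$d=1-\alpha+\min\Big\{\frac\alpha K,\frac{(2\alpha-1)^+}{K-1}\Big\}\quad(\alpha\le1),\qquad d=\min\Big\{1,\frac\alpha K\Big\}\quad(\alpha\ge1).$$
They later extended this to multiple antennas [2], still with $\beta=0$.

**Perfect CSIT.** The case $\beta=\alpha$ corresponds to perfect CSIT and to the "W-curve" of [6, 7, 8].

**Intermediate CSIT.** For $\alpha\le1$, Davoodi, Yuan and Jafar [4] solved the broadcast channel in which all transmitters cooperate. Their result gives $Kd\le\alpha-\beta+K(1-\alpha+\beta)$. At $\alpha=1$, the best published bounds I know of are
$$1-\beta+K\beta/2\ \le\ Kd\ \le\ \min\{K/2,\ 1-\beta+K\beta\}.\tag{1}$$
The lower bound is from [4, 5] and the upper bounds are from [3, 6].

### New results

Define
$$\delta=(1-\alpha)^+,\qquad b=(\beta-|1-\alpha|)^+,\qquad a=\min\{b,\beta/2\},\qquad m=\max\{1,\beta\},$$
and
$$d^*=\begin{cases}\delta+a+\min\Big\{\dfrac{\alpha-2a}{K},\ \dfrac{\max(2\alpha-1,\beta)-2a}{K-1},\ \dfrac{(2\alpha-1)^+-a}{K-1}\Big\},&\alpha\le1,\\[3mm] \min\Big\{1,\ \dfrac{\alpha+(K-2)a}{K},\ \dfrac{\alpha+(K-2)m}{2(K-1)}\Big\},&\alpha\ge1.\end{cases}$$
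Call the set of parameters with $K\ge4$ and $0<\beta<2(\alpha-1)$ the *wedge*.

**Theorem 1.** For all parameters, $d\ge d^*$. Outside the wedge, $d=d^*$.

**Theorem 2.** Let $\alpha\ge1$. Every $(d_1,\dots,d_K)\in[0,1]^K$ satisfying
$$\sum_{k\in S}d_k\le\alpha+(|S|-2)\min\Big\{a,\ m-\max_{k\in S}d_k\Big\}\qquad\text{for all }S\subseteq[K],\ |S|\ge2,\tag{2}$$
is achievable. Outside the wedge, this is the whole GDoF region.

**Theorem 3.** In the wedge, $d\le a+2\alpha/\sqrt K$. Hence $\lim_{K\to\infty}d=\delta+a$ for all $\alpha,\beta$. The identity $d=d^*$ can fail in the wedge: for $(K,\alpha,\beta)=(4,\frac54,\frac14)$ we have $d\ge\frac{41}{128}>\frac5{16}=d^*$.

Setting $\beta=0$ in Theorem 1 recovers the formula of [1]. Setting $\alpha=1$ shows that the lower bound in (1) is tight. For $\alpha\le1$, CSIT of any quality $\beta\le1-\alpha$ gives no sum-GDoF gain over finite precision. The exact value of $d$ in the wedge is in general not determined here.

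The converse holds under weaker hypotheses than the model above. The transmitters may know the direct gains exactly and all estimates in advance. Besides the magnitude bounds, it uses only this assumption:

> **(BD)** Given the transmitters' knowledge and the other cross-link errors, any $r$ cross-link errors have joint density at most $\Delta^r$.

With $\hat G=0$ and $\beta=0$, this includes the correlated channels of [1].

## 2. What every receiver can decode

We show that, for any reliable code, receiver $k$ has a depth $D_k(t)$ at each time $t$ with two properties. The receiver can essentially decode the first $D_k(t)$ binary digits of every interferer. To do so, and to decode its own message, it needs its output only to about $\beta L$ digits beyond that depth. The collision estimate in Lemma 4 comes from the aligned images method of [3].

Constants $C$ and $O(\cdot)$ do not depend on $P$, the code, or its length $n$. Floors act on real coordinates. Put
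$$A=\lceil\alpha L\rceil,\quad B=\lceil\beta L\rceil,\quad \Gamma=A-B,\quad E=\lceil L\rceil-A,\quad\Omega=A+E^+.$$
Thus $E\ge0$ if $\alpha\le1$, and $E\le0$ if $\alpha\ge1$.

Let $\Theta$ consist of all estimates, all direct gains and any encoder randomness. Let $\mathcal G$ consist of $\Theta$ and the cross-link errors. The messages $W_k$ are independent of each other and of $\mathcal G$, and $X_k$ is a function of $(W_k,\Theta)$.

### Removing the noise

By the power constraint, the integer parts of the inputs have entropy $O(n)$. Reveal them to the receivers and subtract them. At a cost of $O(n)$ in mutual information, we may then assume $X_l(t)\in[0,1)^\nu$.

After rescaling the gains by factors in $[\frac12,2]$, the noiseless output is
$$S_k=2^{A+E}g_{kk}X_k+I_k,\qquad I_k=\sum_{l\ne k}(2^A\hat g_{kl}+2^\Gamma\tilde g_{kl})X_l.$$
Since $S_k-\lfloor S_k\rfloor$ is bounded, $I(W_k;S_k+Z_k\mid\lfloor S_k\rfloor,\mathcal G)=O(n)$. For a sufficiently reliable code, Fano's inequality therefore gives
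$$H(W_k\mid\lfloor S_k\rfloor,\mathcal G)=O(n).\tag{3}$$

### Profiles

A *profile* is a function $U:[n]\to\mathbb Z$, and $\langle U\rangle$ is its average. Integers denote constant profiles, and $\vee,\wedge$ denote pointwise maximum and minimum. Let $X_l^U$ consist of the first $U(t)^+$ binary digits of $X_l(t)$, for every $t$. A complex digit is a pair of bits, so every digit has entropy at most 1.

Fix a receiver $k$. For interfering inputs $x=(x_l)_{l\ne k}$ and a profile $0\le s\le\Gamma$, define the integer vector
$$Q_s(x)=\Big(\big(\lfloor2^{s(t)}x_l(t)\rfloor\big)_{l\ne k},\ \Big\lfloor2^{s(t)+B}\sum_{l\ne k}\hat g_{kl}(t)x_l(t)\Big\rfloor\Big)_{t\in[n]}.$$

**Lemma 4.** There is a profile $0\le D_k\le\Gamma$, determined by $\Theta$ and $X=(X_l)_{l\ne k}$, such that $Q_k:=Q_{D_k}(X)$ satisfies
$$H(\lfloor I_k\rfloor\mid\mathcal G)\ge H(Q_k\mid\Theta)+n\,\mathbb E\langle\Gamma-D_k\rangle-O(n\log L).$$

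*Proof.* Fix $\Theta$. Say that $x$ and $x'$ *collide* if they give the same $\lfloor I_k\rfloor$. For a pair $x,x'$, let $s(t)$ be the largest integer in $[0,\Gamma]$ such that $\|x_l(t)-x'_l(t)\|_\infty\le2^{-s(t)}$ for all $l\ne k$.

The errors are bounded, so a collision forces
$$\Big|2^A\sum_{l\ne k}\hat g_{kl}(t)(x_l(t)-x_l'(t))\Big|\le C2^{\Gamma-s(t)}.$$
Hence it forces $\|Q_s(x)-Q_s(x')\|_\infty\le C_0$ for a constant $C_0$.

If $s(t)<\Gamma$, then some $l$ has $|x_l(t)-x'_l(t)|>2^{-s(t)-1}$. Given the other errors, a collision confines that $\tilde g_{kl}(t)$ to a ball of radius $C2^{s(t)-\Gamma}$. By (BD), the pair collides with probability at most $C^n2^{-\nu n\langle\Gamma-s\rangle}$.

Let $X'$ be an independent copy of $X$, and set $\pi_s(v)=\Pr(\|Q_s(X')-v\|_\infty\le C_0)$. Choose $D_k(x)$ to maximize $\pi_s(Q_s(x))\,2^{-\nu n\langle\Gamma-s\rangle}$ over the $(\Gamma+1)^n$ profiles $s$. Then
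$$\Pr(X'\text{ collides with }x)\le(C(\Gamma+1))^n\,\pi_{D_k}(Q_{D_k}(x))\,2^{-\nu n\langle\Gamma-D_k\rangle}.$$

We have $H(\lfloor I_k\rfloor\mid\tilde g)=\mathbb E[-\log\Pr(X'\text{ collides with }X\mid X,\tilde g)]$. By Jensen's inequality in $\tilde g$, this is at least
$$\mathbb E[-\log\pi_{D_k}(Q_k)]+n\,\mathbb E\langle\Gamma-D_k\rangle-O(n\log L).$$
Finally, $\sum_{s,v}\pi_s(v)\le(C(\Gamma+1))^n$. Gibbs' inequality gives $\mathbb E[-\log\pi_{D_k}(Q_k)]\ge H(D_k,Q_k)-O(n\log L)$. Average over $\Theta$. ∎

Put $D=(D_1,\dots,D_K)$ and $V_k=D_k+B$. Then $V_k\le A$ and $H(D)=O(n\log L)$.

For a fixed value of $(\Theta,D)$, let $H'$ denote entropy under the conditional law. Define
$$f_l(U)=\tfrac1nH'(X_l^U),\qquad f_l(V|U)=f_l(V\vee U)-f_l(U),\qquad F_l=f_l(\Omega).$$
The quantity $f_l(V|U)$ is a normalized conditional entropy, so it is nonnegative and nonincreasing in $U$. Counting digits gives
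$$f_l(V)\le f_l(U)+\langle(V-U)^+\rangle.\tag{4}$$

**Lemma 5.** We have $R_k\le\mathbb EF_k+O(\log L)$. Moreover, there is $\varepsilon=\varepsilon(\Theta,D)\ge0$ with $\mathbb E\varepsilon=O(\log L)$ such that, for all $k\ne l$ and all profiles $U\le A$,
$$F_k-f_k(U+E)+f_l(V_k|U)+\sum_{j\ne k,l}f_j(D_k|U)\le\langle(V_k-U)^+\rangle+\varepsilon.\tag{5}$$

*Proof.* Consider the truncated output
$$\bar S_k=\lfloor2^{D_k-\Gamma}S_k\rfloor=\Big\lfloor2^{V_k+E}g_{kk}X_k+\sum_{l\ne k}(2^{V_k}\hat g_{kl}+2^{D_k}\tilde g_{kl})X_l\Big\rfloor.$$
Given $(W_k,\mathcal G)$, the variables $\lfloor S_k\rfloor$ and $\lfloor I_k\rfloor$ determine each other up to $C^n$ possibilities. Using (3) on the left and counting the discarded digits on the right,
$$H(W_k)+H(\lfloor I_k\rfloor\mid\mathcal G)-O(n)\le H(\lfloor S_k\rfloor\mid\mathcal G)\le H(\bar S_k\mid D,\mathcal G)+n\,\mathbb E\langle\Gamma-D_k\rangle+H(D).$$
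With Lemma 4, this gives $H(\bar S_k\mid D,\mathcal G)\ge H(W_k,Q_k\mid D,\mathcal G)-O(n\log L)$. But $(W_k,Q_k,D,\mathcal G)$ determines $\bar S_k$ up to $C^n$ possibilities. Therefore
$$H(W_k,Q_k\mid\bar S_k,D,\mathcal G)=O(n\log L).\tag{6}$$

Now fix $(\Theta,D)$. The messages remain independent of $\mathcal G$, because $D$ is a function of the messages and $\Theta$. They may become dependent on each other. Let $\tau=\sum_lH'(W_l)-H'(W_1,\dots,W_K)$, so that $\mathbb E\tau\le H(D)$. By data processing for relative entropy, any functions $\phi_l,\psi_l$ of $W_l$ satisfy
$$H'\big((\phi_l)_l\mid(\psi_l)_l\big)\ge\sum_lH'(\phi_l\mid\psi_l)-\tau.\tag{7}$$

Let $\Xi=(X_k^{U+E},(X_j^U)_{j\ne k})$. Given $(\Xi,\mathcal G)$, each $\bar S_k(t)$ has at most $C2^{\nu(V_k(t)-U(t))^+}$ possible values. Hence
$$H'(W_k,Q_k\mid\Xi,\mathcal G)\le n\langle(V_k-U)^+\rangle+H'(W_k,Q_k\mid\bar S_k,\mathcal G)+O(n).$$
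By the chain rule, the left side is at least
$$H'\big(W_k,(X_j^{D_k})_{j\ne k,l}\mid\Xi\big)+H'\big(Q_k\mid X_l^U,(W_j)_{j\ne l},\mathcal G\big).$$
Given $(W_j)_{j\ne l}$ and $\mathcal G$, the vector $Q_k$ determines $2^{V_k}(\hat g_{kl}+2^{-B}\tilde g_{kl})X_l$ to within $O(1)$ at each time. Since $|G_{kl}|\ge1/\Delta$, it determines $X_l^{V_k}$ up to $C^n$ possibilities. So in the second term we may replace $Q_k$ by $X_l^{V_k}$ at a cost of $O(n)$.

Apply (7) to both terms. This proves (5) with $H'(W_k)/n\ge F_k$ in place of $F_k$, where
$$n\varepsilon=\sum_kH'(W_k,Q_k\mid\bar S_k,\mathcal G)+2\tau+Cn.$$
By (6), $\mathbb E\varepsilon=O(\log L)$. Taking $U=A$ gives $H'(W_k)/n\le F_k+\varepsilon$. Since $\mathbb EH'(W_k)\ge nR_k-H(D)$, the bound on $R_k$ follows. ∎

From now on $(\Theta,D)$ is fixed, and $x\lesssim y$ means $x\le y+C\varepsilon$. Suppose a nonnegative linear combination of the $F_k$ is $\lesssim$ a deterministic quantity. Then the same bound holds for the $R_k$ up to $O(\log L)$, and dividing by $L$ gives a GDoF bound.

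We record three consequences of (5). Taking $U=V_k$ and then using (4) gives, for every profile $V$,
$$F_k\lesssim f_k(V)+\langle(V_k+E-V)^+\rangle.\tag{8}$$
Applying (5) at $U-E^+$ and then increasing the conditioning gives, for $0\le U\le\Omega$,
$$f_k(\Omega|U)+f_l(V_k|U)+\sum_{j\ne k,l}f_j(D_k|U)\lesssim\langle(V_k+E^+-U)^+\rangle.\tag{9}$$
Taking $U=0\wedge(T-E)$ gives, for every profile $T\ge0$,
$$F_k+f_l(V_k)+\sum_{j\ne k,l}f_j(D_k)\lesssim f_k(T)+\langle V_k\rangle+\langle(E-T)^+\rangle.\tag{10}$$

## 3. The main inequality

The profiles $D_k$ need not be ordered: different receivers can see deepest at different times. We handle this by averaging (9) over a nested family of profiles $U$ built from all the $D_k$.

**Lemma 6.** Let $S\subseteq[K]$, $N=|S|\ge2$ and $\theta=1/(N-1)$. For $k\in S$, put
$$\Lambda_k=F_k+\sum_{l\in S\setminus k}\big(\theta f_l(V_k)+(1-\theta)f_l(D_k)\big)-\langle V_k\rangle-E^+.$$
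Then
$$\sum_{k\in S}F_k\lesssim N\Big(E^++\frac B2\Big)+\frac1N\sum_{k\in S}\Big(\Lambda_k+\langle D_k\vee(\Gamma-E^+)\rangle\Big).\tag{11}$$

*Proof.* All user indices lie in $S$. The terms of (9) belonging to other users are nonnegative and are dropped.

A *point* is a pair $p=(t,x)$ with $1\le x\le\Omega$. Write $p\in U$ if $x\le U(t)$. The *strip* of user $k$ is the set of points with $V_k(t)<x\le V_k(t)+E^+$. At a point $p$, let $q$ be the number of strips containing $p$, and let
$$w=\#\{k:p\in V_k\},\qquad y=(w-1)^+,\qquad z=(\#\{k:p\in D_k\}-1)^+.$$
Then $w,y,z$ are nonincreasing in $x$. Also $z(t,x)=y(t,x+B)$, with $y=0$ beyond $\Omega$.

**Step 1: two families of inequalities.** A *family* is a system
$$\sum_l\sum_V\gamma_{l,V}f_l(V|U)\lesssim\frac1n\sum_{p\notin U}\kappa(p)\qquad(0\le U\le\Omega),$$
with coefficients $\gamma_{l,V}\ge0$ that do not depend on $U$. Its *loads* are $c_l(p)=\sum_{V\ni p}\gamma_{l,V}$.

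The *basic family* is obtained by averaging (9) over $l\ne k$ and summing over $k$. It has $\kappa=w+q$ and
$$c_l=1+\sum_{k\ne l}\big(\theta\,\mathbf 1_{p\in V_k}+(1-\theta)\mathbf 1_{p\in D_k}\big)\ge1+\theta y+(1-\theta)z.$$
If $w=1$, all users but one have $c_l\ge1+\theta$. At $U=0$, the left side minus the right side equals $\sum_k\Lambda_k$.

For $N=3$ we need a second family. For an ordering $(k,l,j)$ of $S$, (9) gives
$$\begin{aligned}f_k(\Omega|U)+f_l(V_k|U)+f_j(D_k|U)&\lesssim\langle(V_k+E^+-U)^+\rangle,\\ f_k(\Omega|U)+f_j(V_k|U)+f_l(D_k|U)&\lesssim\langle(V_k+E^+-U)^+\rangle,\\ f_l(\Omega|U\vee V_k)+f_j(V_l|U\vee V_k)&\lesssim\langle(V_l+E^+-(U\vee V_k))^+\rangle,\\ f_j(\Omega|U\vee V_k\vee V_l)&\lesssim\langle(V_j+E^+-(U\vee V_k\vee V_l))^+\rangle.\end{aligned}$$
The left sides add up to
$$2f_k(\Omega|U)+f_l(\Omega|U)+f_j(\Omega|U)+f_l(D_k|U)+f_j(D_k|U).$$
Sum over the six orderings and divide by 2. The result is a family with
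$$c'_l\ge4+z,\qquad\kappa'=w+3\cdot\mathbf 1_{w\ge1}+\chi_wq,\qquad(\chi_0,\chi_1,\chi_2)=(4,\tfrac52,2).$$
To check $\kappa'$, note that apart from the strips each ordering contributes $\mathbf 1_{p\in V_k}+\mathbf 1_{w\ge1}$. After halving, a strip containing $p$ contributes $2$, $(2-w)/2$ and $\mathbf 1_{w=0}$ from the orderings in which its user is first, second and third. If $w=3$, then $q=0$.

For $N\ne3$, let $(c',\kappa')$ be the basic family again.

**Step 2: linearization.** Let $\lambda(p)\in[0,1]$ be nondecreasing in $x$ for each $t$. Order the points by increasing $\lambda$, breaking ties by increasing $x$ and then arbitrarily. Let $\rho_l(p)\in[0,1]$ be the $H'$-entropy of digit $p$ of $X_l$ given its earlier digits in this order. This is Edmonds' greedy construction [11].

By the chain rule, $nf_l(V)\ge\sum_{p\in V}\rho_l(p)$ for every profile $V\le\Omega$. Equality holds for $\Omega$ and for the profiles $U_s=\{p:\lambda(p)\le s\}$, since these are initial segments of the order. Hence
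$$nf_l(V|U_s)\ge\sum_{p\in V\setminus U_s}\rho_l(p).$$
Apply the primed family at $U_s$ and integrate over $s\in[0,1]$. This gives the first inequality below; the second comes from the basic family at $U=0$:
$$\frac1n\sum_p\lambda\Big(\sum_lc'_l\rho_l-\kappa'\Big)\lesssim0,\qquad\frac1n\sum_p\Big(\sum_lc_l\rho_l-\kappa\Big)\le\sum_k\Lambda_k.$$
Since $nF_l=\sum_p\rho_l(p)$ and $0\le\rho_l\le1$, it follows that
$$\sum_kF_k\lesssim\frac1N\sum_k\Lambda_k+\frac1n\sum_p\operatorname{cost}(p),\qquad\operatorname{cost}=\frac\kappa N+\lambda\kappa'+\sum_l\Big(1-\frac{c_l}N-\lambda c'_l\Big)^+.\tag{12}$$

We will choose $\lambda$ so that
$$\operatorname{cost}\le\begin{cases}q,&w=0,\\1+g(y,z)+(1-1/N)q,&w\ge1,\end{cases}\tag{13}$$
for a function $g$ with $g(y,y)=0$ and
$$\sum_{i=1}^rg(z_i,z_{i-1})\le\frac{N-2}2\qquad\text{for all integers }0=z_0<z_1<\dots<z_r\le N-1.\tag{14}$$

**Step 3: the weights for $N\ne3$.** Put $\lambda=\mu-1/N$, where
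$$\mu=1\ \ (w=0),\qquad\mu=\frac1{1+\theta}=1-\frac1N\ \ (w=1),\qquad\mu=\frac1{1+\theta y+(1-\theta)z}\ \ (w\ge2).$$
Then $\mu\ge1/N$, $\mu$ is nondecreasing in $x$, and $\mu\le1-1/N$ whenever $w\ge1$.

The last sum in the cost vanishes unless $w=1$, in which case it is at most $1/N$. So (13) holds with
$$g(y,z)=\frac{y+1}{1+\theta y+(1-\theta)z}-1=\frac{(N-2)(y-z)}{h(1+z)+y-z},\qquad h=N-1.$$

For $N=2$, (14) is trivial. For $h\ge3$, we must show
$$\sum_i\frac{z_i-z_{i-1}}{h(1+z_{i-1})+z_i-z_{i-1}}\le\frac12.$$
The first term equals $\frac12-\frac{h-z_1}{2(h+z_1)}$, and the later numerators add up to at most $h-z_1$. It therefore suffices that every later denominator is at least $2(h+z_1)$.

If $z_1\ge2$, this holds because $h(1+z_1)+1-2(h+z_1)=(h-2)(z_1-1)-1\ge0$. It also holds if $z_1=1$ and $z_2\ge3$.

In the remaining case, $z_1=1$ and $z_2=2$, the later terms add up to at most
$$\frac1{2h+1}+\frac1{3h+1}+\frac{h-3}{3h+1}\le\frac1{h+1}+\frac{h-3}{2h+2}=\frac{h-1}{2(h+1)}.$$
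Here $\frac1{2h+1}+\frac1{3h+1}\le\frac1{h+1}$ is equivalent to $h^2-2h-1\ge0$. This proves (14).

**Step 4: the weights for $N=3$.** Put
$$\lambda=\tfrac16\ \ (w=0),\qquad\lambda=\tfrac18\ \ (w=1),\qquad\lambda=\frac{4-y-z}{6(4+z)}\ \ (w\ge2).$$
This is nondecreasing in $x$, and at most $\frac18$ when $w\ge2$.

If $w=0$, the cost is $q$. If $w=1$, the last sum in the cost is at most $\frac16$, so the cost is at most
$$\tfrac13(1+q)+\tfrac18(4+\tfrac52q)+\tfrac16=1+\tfrac{31}{48}q.$$
If $w\ge2$, the last sum vanishes and the coefficient of $q$ is at most $\frac7{12}$. The rest of the cost is $\frac{y+1}3+\lambda(y+4)$. Thus (13) holds with
$$g(y,y)=0,\qquad g(1,0)=\tfrac7{24},\qquad g(2,1)=\tfrac15,\qquad g(2,0)=\tfrac12.$$
Since $\frac7{24}+\frac15<\frac12$, (14) holds.

**Step 5: summation.** Fix $t$ and put $M_t=\max_kD_k(t)\le\Gamma$. There are $M_t+B$ points with $w\ge1$.

The terms $g(y,z)$ add up to at most $(N-2)B/2$. For $B=0$ they vanish. For $B>0$, use $z(t,x)=y(t,x+B)$ and apply (14) in each residue class of $x$ modulo $B$.

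The strip of user $k$ has $E^+$ points, and $\min(E^+,M_t-D_k(t))$ of them have $w\ge1$. So (13) gives
$$\begin{aligned}\sum_x\operatorname{cost}(t,x)&\le M_t+N\Big(E^++\frac B2\Big)-\frac1N\sum_k\min(E^+,M_t-D_k(t))\\&\le N\Big(E^++\frac B2\Big)+\frac1N\sum_k\max(D_k(t),\Gamma-E^+).\end{aligned}$$
Substituting in (12) proves (11). ∎

By (9) at $U=0$, each $\Lambda_k\lesssim0$. Hence, for all $\alpha,\beta$ and $|S|\ge2$,
$$\sum_{k\in S}d_k\le\alpha+|S|\,\delta+(|S|-2)\beta/2.\tag{15}$$
At $\alpha=1$, this already closes the gap in (1).

## 4. Completing the converse

Write $F=\sum_{k=1}^KF_k$.

### 4.1 The case $\alpha\le1$

Here $E\ge0$ and $E/L\to\delta$.

**A second use of Lemma 6.** Take $S=[K]\setminus\{i\}$. Averaging (10) over $l\in S\setminus k$, with $T=D_i$, gives
$$\Lambda_k\lesssim f_k(D_i)-f_i(D_k)-\langle D_i\wedge E\rangle.$$
Insert this in (11) and average over $i$. The $f$ terms cancel. For $0\le s\le\Gamma$ we have $\max(s,\Gamma-E)-\min(s,E)\le(\Gamma-E)^+$. Therefore
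$$\tfrac{K-1}KF\lesssim(K-1)(E+B/2)+(\Gamma-E)^+.$$
In the limit,
$$(K-1)(d-\delta)\le\max(2\alpha-1,\beta)+(K-3)\beta/2.\tag{16}$$

**A chain of receivers.** We adapt the successive conditioning of [1]. Put $M=\max(B,E)$, so that $M/L\to\delta+b$. Define
$$\Phi_i(V)=f_i(V)+\sum_{j>i}f_j(V-B)-\langle V\rangle.$$
We claim that for $2\le i\le K$ there is a profile $V^{(i)}$ with $V_{i-1}\le V^{(i)}\le A$ such that, for all $T\ge0$,
$$F_1+\dots+F_{i-1}+\Phi_i(V^{(i)})\lesssim f_1(T)+\langle(E-T)^+\rangle+(i-2)M.\tag{17}$$

For $i=2$, this is (10) with $V^{(2)}=V_1$. For the inductive step, set $U=V^{(i)}-M$ and $V^{(i+1)}=V_i\vee U$. Apply (5) with $(k,l)=(i,i+1)$ and drop the users $j<i$. Since $V^{(i+1)}-B\le D_i\vee U$, we get
$$F_i+\Phi_{i+1}(V^{(i+1)})\lesssim f_i(U+E)+\sum_{j>i}f_j(U)-\langle U\rangle\le\Phi_i(V^{(i)})+M.$$
This proves (17). We use it three times.

By (4), $\Phi_K(V^{(K)})\ge f_K(A)-A\ge F_K-A-E$. Taking $i=K$ and $T=0$ gives $F\lesssim A+2E+(K-2)M$, so
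$$K(d-\delta)\le\alpha+(K-2)b.\tag{18}$$

Taking $i=K$ and $T=A$ gives
$$F-F_K+f_K(A)\lesssim f_1(A)+\max(A,E)+(K-2)M.$$
Average over the cyclic relabelings of the users. The $f$ terms cancel, so
$$(K-1)(d-\delta)\le(2\alpha-1)^++(K-2)b.\tag{19}$$

Finally, take $i=K-1$ and $T=D_{K-1}$. By (8),
$$\Phi_{K-1}(V^{(K-1)})\gtrsim F_{K-1}+f_K(D_{K-2})-\langle A\vee(V_{K-1}+E)\rangle.$$
For $0\le s\le\Gamma$ we have $(E-s)^++\max(A,s+B+E)\le E+\max(A,B+E)$. Hence
$$F-F_K+f_K(D_{K-2})\lesssim f_1(D_{K-1})+E+\max(A,B+E)+(K-3)M.$$
Both $f$ terms have the form $f_k(D_{k-2})$ with indices modulo $K$. Cyclic averaging cancels them and gives
$$(K-1)(d-\delta)\le\max(2\alpha-1,\beta)+(K-3)b.\tag{20}$$

**Conclusion.** Bounds (15) and (18) give the first term of the minimum in $d^*$. Bounds (16) and (20) give the second. If $a=b$, then (19) gives the third.

If $a<b$, then $a=\beta/2>\delta$, so $2\alpha-1\ge\beta-\delta>\beta/2$. Then $(2\alpha-1-\beta)^+\le2\alpha-1-\beta/2$, so the second term is at most the third. In all cases $d\le d^*$.

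### 4.2 The case $\alpha\ge1$

Here $E\le0$, $\Omega=A$ and $(B+E)^+/L\to b$. By (8), $d_k\le1$.

**The bound involving $m$.** Fix distinct $k,l\in S$. By (4), $F_l\le f_l(V_k)+A-\langle V_k\rangle$. Combining this with (10) at $T=0$,
$$F_k+F_l+\sum_{j\in S\setminus\{k,l\}}f_j(D_k)\lesssim A.$$
For each such $j$, apply (5) to the pair $(k,j)$ at $U=D_k\wedge(-E)$. This gives
$$F_k+f_j(V_k)-f_j(D_k)\lesssim\langle V_k-U\rangle.$$
By (8), $F_j\lesssim f_j(V_k)+\langle(A+E-V_k)^+\rangle$. Pointwise, $(V_k\vee(A+E))-U\le\max(B,A+E)$. Therefore
$$F_k+F_j-f_j(D_k)\lesssim\max(B,A+E).$$
Adding these inequalities over $j$ to the first one yields
$$\sum_{j\in S}d_j\le\alpha+(|S|-2)(m-d_k).\tag{21}$$

**Three users.** Apply (5) with $(k,l,U)=(1,2,0)$ and with $(3,2,V_1)$:
$$F_1+f_2(V_1)+f_3(D_1)\lesssim\langle V_1\rangle,\qquad F_3-f_3(V_1+E)+f_2(V_3|V_1)\lesssim\langle V_1\vee V_3\rangle-\langle V_1\rangle.$$
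By (4),
$$f_3(V_1+E)\le f_3(D_1)+(B+E)^+,\qquad F_2\le f_2(V_1\vee V_3)+A-\langle V_1\vee V_3\rangle.$$
Adding all four inequalities gives
$$d_1+d_2+d_3\le\alpha+b.\tag{22}$$

Outside the wedge, either $a=\beta/2$ or $K=3$. So (15), (21) and (22) imply (2). Taking $S=[K]$ and averaging (21) over $k$ gives $d\le d^*$.

**The wedge.** By (10) with $T=0$, we have $\sum_lf_l(D_k)\lesssim A$ for every $k$. Let $j=\lceil\sqrt K\rceil$, and let $U(t)$ be the $j$-th largest of $D_1(t),\dots,D_K(t)$.

Every point of $U$ lies in at least $j$ of the $D_k$. Shearer's inequality gives $jf_l(U)\le\sum_kf_l(D_k)$, so $\sum_lf_l(U)\lesssim KA/j$. By (8),
$$F_k\lesssim f_k(U)+\langle(D_k-U)^+\rangle+(B+E)^+.$$
At most $j-1$ of the $D_k(t)$ exceed $U(t)$. Hence
$$F\lesssim K(B+E)^++(K/j+j-1)A\le K(B+E)^++2\sqrt K\,A.$$
In the wedge $a=b$, so $d\le a+2\alpha/\sqrt K$.

## 5. Achievability

Each user sends a common, an aligned and a private symbol. The layering combines the ideas of [7] and [4, 5]. The aligned layer uses the monomial precoders of [6] with lattice symbols, as in [9, 10]. The layers overlap in received power, so we first prove a joint decoding lemma.

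### 5.1 Joint decoding

**Lemma 7.** Fix $\ell$ and finitely many pairs $(h_i,r_i)$ with $r_i>0$, called heights and rates. Suppose that
$$\sum_{i\in J}r_i\le\max_{i\in J}h_i\qquad\text{for every nonempty }J.\tag{23}$$
Let $T_i$ take values in a subset of $\mathbb F^\ell$ whose points have norm at most $C2^{h_iL}$ and mutual distances at least $2^{(h_i-r_i)L}/C$. Let $g=(g_i(t))$ be independent of $T=(T_i)$, with norm and joint density at most $C$. Let
$$Y(t)=\sum_ig_i(t)T_i(t)+Z'(t),$$
where $\mathbb E|Z'(t)|^2\le C$ and $Z'$ may depend on $(T,g)$. Then $H(T\mid Y,g)=O(\log L)$.

*Proof.* Put $Y_0=Y-Z'$. Then $H(\lfloor Y_0\rfloor\mid Y)\le H(\lfloor Y_0\rfloor-\lfloor Y\rfloor)=O(1)$. By Jensen's inequality, it suffices to show the following: for each fixed $T$, the expected number of $T'$ giving the same $\lfloor Y_0\rfloor$ is $O(L^\ell)$.

First, for every $y\ge0$,
$$\sum_i(\min(y,h_i)-h_i+r_i)^+\le y.\tag{24}$$
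Indeed, let $J$ index the positive terms and put $h=\max_Jh_i$. The sum is at most $\sum_Jr_i-(h-y)^+\le h-(h-y)^+\le y$.

Classify $T'$ by the least integers $y_t\ge0$ with $\max_i|T_i'(t)-T_i(t)|\le2^{y_t}$. There are $O(L^\ell)$ classes. By a packing bound and (24) with $y=y_t/L$, the size of a class is at most
$$C'\prod_t\prod_i2^{\nu(\min(y_t,h_iL)-(h_i-r_i)L)^+}\le C'\prod_t2^{\nu y_t}.$$
For a member of the class to give the same $\lfloor Y_0\rfloor$, each vector $(g_i(t))_i$ with $y_t>0$ must lie within $O(2^{-y_t})$ of a fixed hyperplane over $\mathbb F$. This has probability $O(\prod_t2^{-\nu y_t})$. Each class therefore contributes $O(1)$. ∎

### 5.2 The scheme

Let $\mathcal P(r)=2^{-\lfloor rL\rfloor}\mathbb Z^\nu\cap[0,1)^\nu$. Fix an integer $u\ge1$ and work in blocks of $\ell=(u+1)^{K(K-1)}$ channel uses. Define the $\ell\times\ell$ matrix
$$\Pi_{t,e}=\prod_{k\ne l}\hat G_{kl}(t)^{e_{kl}},\qquad e\in\{0,\dots,u\}^{K(K-1)}.$$
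Distinct monomials are linearly independent, so $\det\Pi$ is a nonzero polynomial in the estimates. Hence $\Pi$ is almost surely invertible.

User $k$ draws three vectors with independent uniform entries: $T_k^c$ from $\mathcal P(c_k)$, $T_k^p$ from $\mathcal P(\delta)$, and $T_k^a$ from $\mathcal P(a_k)$. The vector $T_k^a$ is indexed by $e$ and is set to zero outside $\{0,\dots,u-1\}^{K(K-1)}$. Up to a constant factor that enforces the power constraint, the user sends
$$X_k(t)=\xi_k(t)T^c_k(t)+2^{-(\alpha-\beta)L}\zeta(t)(\Pi T^a_k)(t)+2^{-\alpha L}\psi_k(t)T^p_k(t).$$
The multipliers $\xi_k,\psi_k,\zeta$ are independent and uniform on $\{1\le|x|\le2\}$. They are part of the random code and are known to everyone. Note that $X_k(t)$ uses only the current estimates.

Multiplication by $\hat G_{kl}(t)$ raises the exponent $e_{kl}$ by one. Therefore
$$\sum_{l\ne k}\hat G_{kl}(t)(\Pi T_l^a)(t)=(\Pi\bar T_k)(t),$$
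where $\bar T_k$ is bounded and lies on the grid of spacing $2^{-\lfloor\bar a_kL\rfloor}$, with $\bar a_k=\max_{l\ne k}a_l$. The estimation errors in this layer, and the private symbols of other users, reach receiver $k$ with amplitude $O(1)$.

Receiver $k$ thus sees the following signals. Those of rate zero are omitted.

| Signal | Height | Rate | Coefficient |
|---|---|---|---|
| own common | $1$ | $c_k$ | $G_{kk}\xi_k$ |
| common of $l\ne k$ | $\alpha$ | $c_l$ | $G_{kl}\xi_l$ |
| own aligned | $1-\alpha+\beta$ | $a_k$ | $G_{kk}\zeta$ |
| aligned sum | $\beta$ | $\bar a_k$ | $\zeta$ |
| own private | $\delta$ | $\delta$ | $G_{kk}\psi_k$ |

Condition on the cross-link estimates and errors. The coefficients then have bounded support and bounded joint density. If (23) holds, Lemma 7 applies for almost every conditioning, with constants that depend on $\Pi$ but not on $P$. The equivocation of user $k$'s symbols is always $O(L)$, so by dominated convergence its average is $o(L)$.

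Now use independent random codes over blocks, each receiver treating the other users' symbols as noise. User $k$ achieves GDoF $c_k+\delta+a_k(u/(u+1))^{K(K-1)}$, which tends to $c_k+\delta+a_k$ as $u\to\infty$. It remains to check (23).

**The case $\alpha\le1$.** Take $a_k=a$ and $c_k=c:=d^*-\delta-a\ge0$. Use the first case below that applies to $J$.

1. $J$ contains the own common symbol: $\delta+2a+Kc\le1$.
2. $J$ contains another common symbol and the own aligned symbol: $\delta+2a+(K-1)c\le\max(\alpha,\delta+\beta)$.
3. $J$ contains another common symbol: then $c>0$, so $\alpha>\frac12$ and $\delta+a+(K-1)c\le\alpha$.
4. $J$ contains the own aligned symbol: $\delta+2a\le\delta+\beta$.
5. Otherwise, use $a\le\beta$ and $\delta+a\le\max(\delta,\beta)$.

So $d\ge d^*$.

**The case $\alpha\ge1$.** Let $1\ge d_1\ge\dots\ge d_K\ge0$ satisfy (2). Put $a'=\min(a,m-d_1)$, $a_k=\min(d_k,a')$ and $c_k=d_k-a_k$.

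If $J$ contains another user's common symbol, its total rate is at most
$$\sum_jc_j+a_1+a_2=d_1+d_2+\sum_{j\ge3}(d_j-a')^+\le\alpha.$$
The last step is (2) with $S=\{1,2\}\cup\{j:d_j>a'\}$. Every other $J$ is covered by one of $d_k+a'\le m$, $d_k\le1$, $2a'\le\beta$ and $a'\le b$. This proves Theorem 2.

The point $(d^*,\dots,d^*)$ satisfies (2), because $a+\frac{\alpha-2a}N$ and $\frac m2+\frac{\alpha-m}{2(N-1)}$ are nonincreasing in $N$. This completes the proof of Theorem 1. Since $d^*\to\delta+a$ as $K\to\infty$, it also gives the limit in Theorem 3.

## 6. The formula can fail in the wedge

Let $(K,\alpha,\beta)=(4,\frac54,\frac14)$. Then $a=0$ and $d^*=\frac5{16}$. We do better by aligning at one receiver at a time.

Time slots cycle through the types $i=1,2,3,4$. Every user sends a Gaussian common codeword of constant power across all slots. In a slot of type $i$, each user $l\ne i$ adds the *local signal*
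$$2^{-L/2}\,T_l/\hat G_{il}+2^{-3L/4}\,\psi_lT'_l.$$
Here $T_l,T'_l$ are independent and uniform on $\mathcal P(\frac18)$, and $\psi_l$ is a multiplier as before. For large $P$ we have $|\hat G_{il}|\ge1/(2\Delta)$, so the power constraint can be met.

**Decoding the common messages.** At receiver $k$ in a slot of type $i\ne k$, the local signals have amplitude $O(2^{3L/4})$. Together with the noise, they have differential entropy at most $\frac34L+O(1)$.

In a slot of type $k$, they add up to $2^{3L/4}\sum_lT_l+O(2^{L/2})$. Their differential entropy with the noise is then at most $(\frac18+\frac12)L+O(1)$. The average over the four types is at most $\frac{23}{32}L+O(1)$.

Receiver $k$ decodes all four common messages jointly, treating the local signals as noise. In the multiple access conditions, any set containing another user can carry total GDoF $\frac54-\frac{23}{32}=\frac{17}{32}$. User $k$ alone can carry $1-\frac{23}{32}=\frac9{32}$. So each common message can carry $\frac{17}{128}$.

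**Decoding the local symbols.** Subtract the common codewords. In a slot of type $i\ne k$, receiver $k$ sees six symbols of rate $\frac18$, at heights $\frac14,\frac12,\frac12,\frac12,\frac34,\frac34$. These satisfy (23). Their coefficients $(G_{kl}/\hat G_{il},\,G_{kl}\psi_l)_{l\ne i}$ have bounded support and bounded joint density.

By Lemma 7 and random coding, user $k$ gains GDoF $\frac14$ in three slots out of four. Hence
$$d\ge\frac{17}{128}+\frac3{16}=\frac{41}{128}>\frac5{16}.$$
This completes the proof of Theorem 3. ∎
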